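\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UConf}{\mathrm{UConf}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tor}{\mathrm{Tor}}

\title[Rigid balls in a container with two strip ends]{On the failure of representation stability for rigid balls in a container with two strip ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

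\begin{document}
\maketitle

\begin{abstract}
The homology of the ordered configuration space of unit disks in an infinite strip is representation stable. Alpert and Manin asked whether the strip is a local model for other configuration spaces with similar finite generation properties. We show that changing a bounded part of the strip of width $2$ can destroy representation stability completely. For every integer polynomial $P$ in $r$ variables we construct two containers in a Euclidean space, each having two strips of width $2$ as its ends. In degree $r+3$, the rational homology of their configuration spaces differs by an explicit sum of induced $S_n$-representations, indexed by the nonnegative integer solutions of $P=0$. As $n$ varies in a fixed homological degree, there can be torsion of every order, the Betti numbers can fail every linear recurrence with polynomial coefficients, and equality of Betti numbers is undecidable. In the plane, we show that a single bulge in the strip makes the homology infinitely generated over the twisted algebras of the two ends.
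\end{abstract}

\section{Introduction}

Let $X\subseteq\R^N$ be a closed set, which we regard as the set of allowed positions for the center of a ball. The ordered configuration space of $n$ open unit-diameter balls in $X$ is
\[
\Conf(n,X):=\big\{(p_1,\dots,p_n)\in X^n \,\big|\, |p_i-p_j|\ge1\text{ for }i\ne j\big\}.
\]
The symmetric group $S_n$ permutes the labels, and we write $\UConf(n,X)$ for the quotient. Taking $X=\R\times[0,w-1]$ gives $\Conf(n,w)$, the configuration space of disks in the strip of width $w$.

Spaces of this kind are the phase spaces of hard-sphere gases. Diaconis asked for their Betti numbers in \cite{Dia}, and Baryshnikov, Bubenik, and Kahle developed a Morse theory for them in \cite{BBK}. The strip is the case that is best understood. Alpert, Kahle, and MacPherson showed that the $k^{\text{th}}$ Betti number of $\Conf(n,w)$ grows like an exponential times a polynomial in $n$ \cite{AKM}. This growth is explained by finite generation, both over the twisted algebra given by placing configurations side by side and over the categories FI$_d$ of finite sets and injections with $d$-colored complement.

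\begin{thm}\label{known}
Let $w\ge2$ and $k\ge0$.
\begin{enumerate}
\item (Alpert \cite[Theorem 6.1]{Alp}) $H_k\big(\Conf(\bullet,2);\Z\big)$ is a finitely generated FI$_{k+1}$-module.
\item (Alpert--Manin \cite[Theorem A]{AM}) $H_*\big(\Conf(\bullet,w);\Z\big)$ is a finitely generated twisted algebra.
\item (Wawrykow \cite{Waw2}) $H_k\big(\Conf(\bullet,w);\Q\big)$ is a finitely generated FI$_{b+1}$-module, where $b=\lfloor k/(w-1)\rfloor$.
\end{enumerate}
\end{thm}

For $w=2$, Wawrykow went further and wrote $H_k\big(\Conf(n,2);\Q\big)$ as an explicit sum of induced representations \cite[Theorem 1.2]{Waw1}.

For configurations of points, the stability seen in Euclidean space passes to every connected oriented manifold of finite type and dimension at least $2$ \cite{CEF}. At the end of \cite{AM}, Alpert and Manin ask whether the strip plays the same role for disks: is it a local model for other configuration spaces, whose homology is a module with similar finite generation properties? The first candidates are containers that look like strips near infinity, since their homology is a module over the twisted algebra of each end.

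\begin{defn}
An arc $Y\subset\R^{N-1}$ is \emph{taut} if its two endpoints are the only two of its points at distance at least $1$. A \emph{container with two strip ends} is a closed, connected, semialgebraic set $X\subset\R\times\R^{N-1}$ that agrees outside a bounded set with $\big((-\infty,0]\times Y_-\big)\cup\big([0,\infty)\times Y_+\big)$, where $Y_-$ and $Y_+$ are taut arcs.
\end{defn}

If $Y$ is a unit segment, then $\R\times Y$ is the strip of width $2$. In general $\R\times Y$ is that strip bent along its length, and $\Conf(n,\R\times Y)\simeq\Conf(n,2)$; see Lemma \ref{gap}.

We prove that the homology of these containers is as complicated as the solution sets of Diophantine equations. Let $\N=\{0,1,2,\dots\}$. For $a\in\N^r$ put $|a|=\sum a_i$ and $S_a=S_{a_1}\times\cdots\times S_{a_r}$, and set
\[
V_a(n):=\bigoplus_{i+j=n-2r-3-|a|}\Ind_{S_1\times(S_2)^{r+1}\times S_a\times S_i\times S_j}^{S_n}\Q,
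\]
where $\Q$ is the trivial representation. These representations form a free FI$_2$-module \cite[Proposition 3.4]{Ram}, so they are of the same kind as the summands found in \cite{Waw1}.

\begin{thm}\label{main}
For every $r\ge1$ and every $P\in\Z[a_1,\dots,a_r]$ there are containers $X$ and $X'$ with two strip ends such that the following hold for all $n$.
\begin{enumerate}
\item As representations of $S_n$,
\[
H_{r+3}\big(\Conf(n,X);\Q\big)\cong H_{r+3}\big(\Conf(n,X');\Q\big)\oplus\bigoplus_{\substack{a\in\N^r\\P(a)=0}}V_a(n).
\]
\item If $a\in\N^r$ satisfies $P(a)\ne0$ and $n\ge2r+3+|a|$, then $H_{r+3}\big(\Conf(n,X);\Z\big)$ has an element of order $|P(a)|$.
\end{enumerate}
\end{thm}

Finitely generated FI$_d$-modules over $\Z$ are Noetherian, and over a field their dimensions are eventually of the form $\sum_{j=1}^dp_j(n)j^n$ for polynomials $p_j$ \cite[Theorems 7.1.2 and 7.1.5]{SS}. Theorem \ref{main} therefore rules out representation stability, no matter how one tries to define the maps that insert a ball.

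\begin{cor}\label{maincor}
Among containers with two strip ends, the following hold.
\begin{enumerate}
\item There is an $X$ such that $H_4\big(\Conf(n,X);\Z\big)$ has elements of every order from $1$ to $n-5$. These groups do not underlie a finitely generated FI$_d$-module for any $d$.
\item There is an $X$ such that the sequence $\dim H_5\big(\Conf(n,X);\Q\big)$ satisfies no nontrivial linear recurrence with polynomial coefficients. There is also an $X$ for which $\dim H_5\big(\UConf(n,X);\Q\big)$ satisfies none.
\item No algorithm decides, given two containers defined over the real algebraic numbers, whether their configuration spaces have the same $12^{\text{th}}$ Betti number for every $n$.
\end{enumerate}
\end{cor}

The containers of Theorem \ref{main} lie in spaces of large dimension. Finite generation over the twisted algebras of the ends fails much sooner: it fails for disks in the plane, as soon as the strip is widened in one place.

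\begin{thm}\label{planar}
Let $X\subset\R^2$ be a closed semialgebraic set that contains $\R\times[0,1]$ and $[-2,2]\times[0,2]$ and agrees with $\R\times[0,1]$ outside a bounded set. For every sufficiently large $n$, the group $H_3\big(\Conf(n,X);\Q\big)$ is not spanned by classes obtained from fewer disks by placing a class of the strip in one of the two ends.
\end{thm}

To prove Theorem \ref{main} we treat the two ends as the two halves of a tape and the bounded part of the container as a reading head. In Section \ref{sec:bimodule} we write down a finitely presented bimodule over $H_*\big(\Conf(\bullet,2)\big)$ in which the head evaluates $P$. In Sections \ref{sec:cores} and \ref{sec:realize} we show that every presentation of a suitable type can be built out of a container, one generator or relation at a time. We finish the proof in Section \ref{sec:decompose}, and we prove Theorem \ref{planar} in Section \ref{sec:planar}.

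The idea of encoding Diophantine equations in the Hilbert series of a finitely presented algebra is due to Anick \cite{Ani1}, who also produced loop spaces with torsion of all orders \cite{Ani2}. In his examples the homological degree grows, whereas here it is fixed and the number of balls grows. Our use of two commuting actions is modeled on the behavior of a product of two free groups, which has undecidable membership problems \cite{Mih} and is not coherent \cite{BR}.

\section{$\Conf(n,2)$ and its twisted algebra}\label{sec:strip}

In this section we recall Alpert's basis for the homology of $\Conf(n,2)$, and we single out the subalgebra that our reading head will act on. We allow any finite set $I$ of labels and write $\Conf(I,X)$.

\begin{defn}
An \emph{FB-module} $U$ is a functor $I\mapsto U(I)$ from finite sets and bijections to graded abelian groups. We write $U_k$ for its part of degree $k$ and $U(n)$ for $U(\{1,\dots,n\})$. The tensor product of FB-modules is
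\[
(U\otimes V)(I):=\bigoplus_{J\subseteq I}U(J)\otimes V(I\setminus J).
\]
A \emph{twisted algebra} is a monoid for this product. Modules and bimodules are defined in the usual way.
\end{defn}

Thus the factors of a product always have disjoint labels, and a relation holds together with all of its relabelings. Placing one configuration to the left of another makes
\[
\cH(I):=H_*\big(\Conf(I,2);\Z\big)
\]
a twisted algebra. Let $z_i\in\cH_0(\{i\})$ be the class of a single disk. Let $w_{ij}\in\cH_1(\{i,j\})$ be the \emph{wheel}, in which the disks $i$ and $j$ make one full turn around each other. Then $z_iz_j=z_jz_i$ and $w_{ij}=w_{ji}$. We write $z_G=\prod_{i\in G}z_i$, and we usually omit the labels of a wheel.

\begin{thm}\label{alpertbasis}
(Alpert \cite[Theorem 4.3]{Alp}; see also \cite[Section 2]{Waw1}) Let $I$ be totally ordered. There are classes $f_{ijk}\in\cH_1(\{i,j,k\})$, for $i<j<k$, with the following property. The group $\cH(I)$ is free abelian, with a basis consisting of those products of classes $z_i$, $w_{ij}$, and $f_{ijk}$ that use each label once and obey one rule: if $z_l$ is immediately followed by $z_i$ or by $f_{ijk}$, then $l>i$.
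\end{thm}

\begin{defn}
A \emph{word} is a product of single disks and wheels. Let $\cW\subseteq\cH$ be the subalgebra spanned by words.
\end{defn}

\begin{prop}\label{free}
\begin{enumerate}
\item The words $z_{G_0}wz_{G_1}w\cdots wz_{G_j}$ form a basis of $\cW_j$. In particular, the relations $z_iz_j=z_jz_i$ and $w_{ij}=w_{ji}$ present $\cW$. Moreover $\cW_0=\cH_0$.
\item There are graded free abelian groups $Q(J)\subseteq\cH(J)$, with $Q(\emptyset)=\Z$ and $Q(J)_0=0$ for $J\neq\emptyset$, such that for every right $\cW$-module $M$ multiplication gives an isomorphism
\[
\bigoplus_{J\subseteq I}M(I\setminus J)\otimes Q(J)\cong(M\otimes_{\cW}\cH)(I).
\]
Over $\Q$ we may choose $Q$ to be an FB-submodule of $\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
The words in (1) are the basis elements of Theorem \ref{alpertbasis} with no factor $f_{ijk}$.

The rule in that theorem puts no condition on what follows a factor $f_{ijk}$. Hence every basis element is uniquely the product of a basis element that is empty or ends in some $f_{ijk}$, followed by a basis element of $\cW$, and every such product is a basis element. Reflecting the strip from left to right reverses products and preserves $\cW$. Let $Q(J)$ be spanned by the reflections of the basis elements on $J$ that are empty or end in some $f_{ijk}$. Then (2) holds for $M=\cW$, and so for $M=U\otimes\cW$ for any FB-module $U$. It holds for all $M$ because both sides are right exact.

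Over $\Q$, replace $Q$ by a graded FB-submodule complementary to $\cW_+\cH$, where $\cW_+$ is the part of $\cW$ with nonempty label set. The dimensions of the $Q(J)$ do not change, and $\cW\otimes Q\to\cH$ is onto by induction on the number of labels. So it is again an isomorphism.
\end{proof}

\section{A bimodule that evaluates a polynomial}\label{sec:bimodule}

In this section we carry out the algebraic half of the construction. One can always delete a ball from a configuration, so the relations that hold in a container must be compatible with forgetting labels. We begin by describing the presentations that we will be able to realize.

\begin{defn}
Fix finitely many symbols $e$, called \emph{states}, each carrying a nonempty ordered list of labels. Let $E$ be the FB-module that they freely generate in degree $0$, and let $F=\cH\otimes E\otimes\cH$. A \emph{monomial} is an element $u\,e\,v\in F$, where $u$ and $v$ are words. A \emph{relation} is an integer combination of monomials on a common set of labels, such that either none of the monomials contains a wheel or each contains exactly one.

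For a label $l$, let $\partial_l$ delete $z_l$ from a monomial in which $l$ labels a single disk, and let it send the monomial to $0$ if $l$ belongs to a wheel or to the state. A relation $\rho$ is \emph{admissible} if $\partial_l\rho=0$ for each of its labels $l$.
\end{defn}

\begin{defn}
An \emph{admissible presentation} consists of finitely many states and finitely many admissible relations. It presents the quotient $B$ of $F$ by the sub-bimodule that the relations generate. Its \emph{shape} is the list of states together with the list of monomials in each relation. We allow a listed monomial to have coefficient $0$.
\end{defn}

Now fix $r\geq 1$ and $d\geq 0$, and let $P\in\Z[a_1,\dots,a_r]$ have degree at most $d$. Its Newton expansion is
\begin{equation}\label{newton}
P(a)=\sum_{b\in\N^r}c(b)\binom{a_1}{b_1}\cdots\binom{a_r}{b_r},
\end{equation}
where the $c(b)$ are integers that vanish for $|b|>d$. For a set of labels $A$, let
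\[
w^A:=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}z_{A'}\,w\,z_{A\setminus A'}
\]
be the iterated commutator of the disks in $A$ with a wheel. The terms of $\partial_lw^A$ cancel in pairs for $l\in A$.

\begin{defn}\label{BP}
The bimodule $B(P)$ has the following presentation. For each sequence $b$ of length $0,\dots,r-1$ with entries in $\{0,\dots,d\}$, and each size $|A|\le d$, there is a state $e_b(h;A)$. It carries one distinguished label $h$ and a list $A$ of further labels. There is one more state $e_*(h)$, carrying a single label. We set $e_b(h;A)=0$ if $|A|>d$, and we write $e_0=e_\emptyset(h;\emptyset)$. The relations are
\begin{align*}
&\text{(R0)}&&e_b(h;A)\text{ does not depend on the order of }A,\\
&\text{(R1)}&&e_b(h;A)\,z_l=z_l\,e_b(h;A)+e_b(h;A\cup\{l\}),\qquad e_*\,z_l=z_l\,e_*,\\
&\text{(R2)}&&e_b(h;A)\,w=\textstyle\sum_{A'\subseteq A}w^{A'}\,e_{(b,|A'|)}(h;A\setminus A')\quad\text{if $b$ has length less than }r-1,\\
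&&&e_b(h;A)\,w=c(b,|A|)\,w^A\,e_*(h)\quad\text{if $b$ has length }r-1,\qquad e_*\,w=0,\\
&\text{(R3)}&&w\,e_0=0.
\end{align*}
\end{defn}

These relations are admissible, and their shape depends only on $r$ and $d$. They describe a head that moves to the right along a word. It may pick up the single disks that it passes. At a wheel it may set some of them down, and it records how many.

\begin{exam}
Let $r=d=1$ and $P=a_1$. Then
\[
e_0\,z_G\,w\,z_{G'}=\sum_{l\in G}z_{G\setminus\{l\}}\,(z_lw-wz_l)\,z_{G'}\,e_*.
\]
The operator applied here to $z_Gwz_{G'}$ multiplies $w^Az_{G'}$ by $|A|$. Through (R3), this will produce torsion of order $|A|$.
\end{exam}

We compare $B(P)$ with $B(1)$, which is defined from the constant polynomial $1$ using the same $r$ and $d$.

\begin{prop}\label{evaluate}
For every $n$ there are isomorphisms of $S_n$-representations
\[
B(P)_r(n)\otimes\Q\cong B(1)_r(n)\otimes\Q,\qquad
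B(P)_{r+1}(n)\otimes\Q\cong\big(B(1)_{r+1}(n)\otimes\Q\big)\oplus\bigoplus_{P(a)=0}V_a(n).
\]
If $P(a)\ne0$ and $n\ge2r+3+|a|$, then $B(P)_{r+1}(n)$ has an element of order $|P(a)|$.
\end{prop}

\begin{proof}
Let $B'$ be the quotient of $\cH\otimes E\otimes\cW$ by the same relations, so that $B(P)=B'\otimes_\cW\cH$. We first compute $B'$.

Let $\bar E$ be the quotient of $E$ by (R0). By (R1),
\[
e_b(h;A)\,z_lz_{l'}=z_lz_{l'}\,e_b(h;A)+z_l\,e_b(h;A\cup\{l'\})+z_{l'}\,e_b(h;A\cup\{l\})+e_b(h;A\cup\{l,l'\}),
\]
which is symmetric in $l$ and $l'$. By Proposition \ref{free}(1), the formulas (R1) and (R2) therefore define a right action of $\cW$ on $\cH\otimes\bar E$ that commutes with the left action of $\cH$. They also let us move the state to the right end of any monomial. Hence the quotient of $\cH\otimes E\otimes\cW$ by (R0)--(R2) is $\cH\otimes\bar E$, and
\[
B'=(\cH\otimes\bar E)\big/\cH\,w\,(e_0\cW).
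\]

Let $\tau$ be a word with $j$ wheels. If $j<r$, then $e_0\tau$ involves only states $e_b$, and it does not depend on $P$. If $j>r$, then $e_0\tau=0$. If $j=r$, then $e_0\tau=\Theta(\tau)\,e_*$ for an endomorphism $\Theta$ of $\cW_r$. Thus $B'$ is the direct sum of an FB-module that does not depend on $P$ and
\[
B_*:=\cH e_*\big/\cH\,w\,\Theta(\cW_r)\,e_*.
\]

Next we diagonalize $\Theta$. Fix the labels of the $r$ wheels, and let $J$ be the set of labels of the single disks. The wheels cut a word into $r+1$ gaps. The span of the corresponding words is $(\Z^{r+1})^{\otimes J}$, where the basis vector $\epsilon_j$ in the factor $l$ means that $z_l$ lies in the $j^{\text{th}}$ gap. For $1\le i\le r$ put $\delta_i=\epsilon_i-\epsilon_{i+1}$, and define $\pi_i\colon\Z^{r+1}\to\Z^{r+1}$ by
\[
\pi_i(\epsilon_j)=\begin{cases}\delta_i&\text{if }j\le i,\\0&\text{if }j>i.\end{cases}
\]
A disk can be set down at the $i^{\text{th}}$ wheel exactly when it was picked up in one of the first $i$ gaps, and setting it down there replaces its factor by $\delta_i$. Therefore
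\[
\Theta=\sum_{A_1,\dots,A_r}c\big(|A_1|,\dots,|A_r|\big)\,\pi_1^{A_1}\cdots\pi_r^{A_r}.
\]
The sum is over disjoint subsets of $J$, and $\pi_i^{A}$ applies $\pi_i$ to the factors in $A$. The head cannot carry more than $d$ disks, but this only discards terms whose coefficient is $0$.

The vectors $\delta_1,\dots,\delta_r,\epsilon_{r+1}$ form a basis of $\Z^{r+1}$, and in this basis $\pi_i$ is the coordinate projection onto $\delta_i$. Consider a tensor product of these basis vectors in which $\delta_i$ occurs $a_i$ times. By \eqref{newton}, $\Theta$ multiplies it by $P(a)$. So $\operatorname{coker}\Theta$ is the direct sum, over $a\in\N^r$ and $j\ge0$, of the permutation modules induced from $(S_2)^r\times S_a\times S_j$ with coefficients in $\Z/P(a)\Z$.

In degrees at most $r$ we have $B_*=\cH e_*$. Since $\cW_{r+1}=\cW_0\otimes\Z w\otimes\cW_r$ and $\cH_0=\cW_0$, in degree $r+1$ there is an exact sequence
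\[
0\to\cW_0\otimes\Z w\otimes\operatorname{coker}\Theta\otimes\Z e_*\to(B_*)_{r+1}\to(\cH_{r+1}/\cW_{r+1})\otimes\Z e_*\to0.
\]
The term on the right does not depend on $P$. The term on the left vanishes for the polynomial $1$. For $P$ it is rationally $\bigoplus_{P(a)=0}V_a$, and it contains the asserted torsion.

This proves the proposition with $B'$ in place of $B(P)$, and it shows that $B'_j$ is independent of $P$ for all $j\le r$. By Proposition \ref{free}(2), $B'$ is a subgroup of $B(P)$, and rationally
\[
B(P)_j\cong B'_j\oplus\bigoplus_{i\ge1}B'_{j-i}\otimes Q_i.
\]
The proposition follows.
\end{proof}

\section{Cores, collars, and pockets}\label{sec:cores}

In this section we develop a way of designing containers. We first specify abstractly which pairs of positions may be occupied at the same time, and only then embed the result in a Euclidean space.

\begin{defn}
A \emph{core} consists of a compact semialgebraic set $K$, a function $g\colon K\times K\to[0,\infty)$, and two disjoint semialgebraic arcs $Y_-,Y_+\subset K$, called the \emph{mouths}. Points $p$ and $p'$ are \emph{compatible} if $g(p,p')=0$. We require the following.
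\begin{enumerate}
\item The function $g$ is symmetric, is positive on the diagonal, and is a finite sum of products $h(p)h'(p')$ of continuous semialgebraic functions.
\item Two points of the same mouth are compatible if and only if they are its two endpoints. Points of different mouths are compatible.
\end{enumerate}
\end{defn}

Any closed semialgebraic subset of $K$ that contains the mouths is again a core. We attach two ends to $K$ by setting
\[
X_K:=\big((-\infty,0]\times Y_-\big)\cup\big(\{0\}\times K\big)\cup\big([0,\infty)\times Y_+\big)\subset\R\times K.
\]

\begin{defn}
A \emph{gap function} is a continuous symmetric function $\gamma\colon K\times K\to[0,\infty)$ with the same zeros as $g$. Given one, let $\C(I,K)$ be the space of families $(x_i,p_i)_{i\in I}$ in $X_K$ such that $|x_i-x_j|\ge\gamma(p_i,p_j)$ for all $i\ne j$.
\end{defn}

The next lemma is in the spirit of the reduction in \cite[Section 3]{AKM} from disks in a strip to points with restricted vertical alignment.

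\begin{lem}\label{gap}
The equivariant homotopy type of $\C(I,K)$ does not depend on the gap function. Likewise $\Conf(I,\R\times Y)\simeq\Conf(I,2)$ for every taut arc $Y$.
\end{lem}

\begin{proof}
Let $\gamma$ and $\gamma'$ be gap functions. They have the same zeros on a compact set, so each is uniformly small where the other is small. Taking a concave majorant, we find a continuous concave function $\psi\colon[0,\infty)\to[0,\infty)$ with
\[
\psi(0)=0,\qquad\psi(t)\ge t,\qquad\psi\circ\gamma\ge\gamma',\qquad\psi\circ\gamma'\ge\gamma.
\]
Such a function is nondecreasing and subadditive.

Given a configuration, list $0$ and the $x_i$ in weakly increasing order. Replace each difference $t$ between consecutive terms by $\psi(t)$, keeping $0$ fixed. This operation is continuous and equivariant, and the new value of $|x_i-x_j|$ is at least $\psi(|x_i-x_j|)$. So it maps the space defined by $\gamma$ to the space defined by $\gamma'$, and conversely. Either composite only enlarges the consecutive differences, so it is joined to the identity by a straight-line homotopy.

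The same argument applies to $\R\times Y$. After identifying $Y$ with $[0,1]$, the bent strip and the flat strip are defined by two gap functions with the same zeros.
\end{proof}

\begin{lem}\label{embed}
If $K$ is a connected core, then there is a container $X$ with two strip ends such that $\Conf(I,X)$ is equivariantly homotopy equivalent to $\C(I,K)$ for all $I$.
\end{lem}

\begin{proof}
Write $g(p,p')=\sum G_{\alpha\beta}h_\alpha(p)h_\beta(p')$ with $G$ symmetric. After enlarging the list of functions and adding constants to them, we may assume that $h_0=1$, that all $h_\alpha$ are positive, and that they separate points. The compatible pairs form a compact set that misses the diagonal. Hence there is a finite semialgebraic partition of unity $(\chi_a)$ such that no compatible pair lies in the support of a single $\chi_a$.

Let $\Psi(p)=\big(\chi_a(p)h_\alpha(p)\big)_{a,\alpha}$. Then $\langle\Psi(p),\Psi(p')\rangle$ is nonnegative, and it vanishes on compatible pairs. Since $\sum_a\chi_a=1$, we also have $g(p,p')=\langle\Psi(p),\tilde G\Psi(p')\rangle$ for a symmetric matrix $\tilde G$. Choose $\varepsilon>0$ so that $1+\varepsilon\tilde G$ is positive definite, and put $\Phi=(1+\varepsilon\tilde G)^{1/2}\Psi$. Then
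\[
\langle\Phi(p),\Phi(p')\rangle=\langle\Psi(p),\Psi(p')\rangle+\varepsilon g(p,p')
\]
is nonnegative, and it vanishes exactly on compatible pairs.

Let $\iota=\Phi/(\sqrt2\,|\Phi|)$. The point $\iota(p)$ determines $\Psi(p)$ up to a scalar, hence all the ratios $h_\alpha(p)/h_0(p)$, and hence $p$. So $\iota$ is an embedding. Moreover,
\[
|\iota(p)-\iota(p')|^2=1-2\langle\iota(p),\iota(p')\rangle\le1,
\]
with equality exactly on compatible pairs. Thus the arcs $\iota(Y_\pm)$ are taut, and $X=(\mathrm{id}\times\iota)(X_K)$ is a container with two strip ends. The space $\Conf(I,X)$ is $\C(I,K)$ for the gap function $\sqrt{1-|\iota(p)-\iota(p')|^2}$, so Lemma \ref{gap} finishes the proof.
\end{proof}

\begin{remark}
Any closed set $X\subset\R^N$ is exactly the set of centers of the unit-diameter balls that fit in some solid region. Regard $X$ as a subset of $\R^N\times\{0\}\subset\R^{N+1}$, and take its closed $\frac12$-neighborhood. If a ball lies in this region, then its highest and lowest points show that its center lies in $X$.
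\end{remark}

Our first example of a core is a discretized piece of the strip, of the kind used to model hard squares in \cite{ABKMS}. It will let us bring a whole word into the core at once.

\begin{defn}
For a positive integer $C$, the \emph{collar} of length $C$ is the disjoint union of two \emph{sheets}, each a copy of $[0,C]\times[0,1]$. The mouths are the two copies of $\{0\}\times[0,1]$. Points of different sheets are compatible. Points $(s,y)$ and $(s',y')$ of the same sheet are compatible if $\{y,y'\}=\{0,1\}$, or if an interval $[j,j+1]$ with $j\in\Z$ lies between $s$ and $s'$.
\end{defn}

The compatible pairs form a finite union of closed sets $A\times A'$. For $g$ we take the product of the functions $\operatorname{dist}(p,A)+\operatorname{dist}(p',A')$ over a symmetric list of these sets.

Every core below contains a collar, and every point outside the collar will be compatible with both mouths. We fix the gap function as follows. Put $\delta(y,y')=\sqrt{1-(y-y')^2}$ and $t_+=\max(t,0)$. For a point $(0,y)$ of a mouth, let
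\[
\gamma\big((0,y),(s,y')\big)=(1-s)_+\,\delta(y,y')
\]
on its own sheet, and let $\gamma\big((0,y),p\big)=0$ for all other $p$. These values extend to a gap function by the Tietze extension theorem, and $\C(I,K)$ does not depend on the extension. With this choice the two ends of $X_K$ are flat half-strips of width $2$. Adding configurations far out in the ends makes $H_*\big(\C(\bullet,K)\big)$ an $\cH$-bimodule, naturally for inclusions of cores.

\begin{lem}\label{collar}
If $K$ is a collar, then the inclusion $\C(I,Y_-\cup Y_+)\hookrightarrow\C(I,K)$ is a homotopy equivalence. In particular, $H_*\big(\C(\bullet,K)\big)\cong\cH\otimes\cH$.
\end{lem}

\begin{proof}
The two sides do not interact. Unroll a sheet together with its end as $(-\infty,C]\times[0,1]$, where the end is the part with $s\le0$. Consider two points with $s\le s'$ and $\delta=\delta(y,y')$. If $\delta=0$ there is no constraint on them. If $\delta>0$, the constraint is
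\[
\begin{cases}
s'-s\ge\delta&\text{if }s'\le0,\\
-s\ge(1-s')_+\delta&\text{if }s\le0\le s',\\
[j,j+1]\subseteq[s,s']\text{ for some }j\in\Z&\text{if }0\le s.
\end{cases}
\]
Let a point that starts at $s$ wait until time $2s_+$ and then move toward $-\infty$ with unit speed. We check that this flow preserves the constraint.

If $s'\le0$, then the two points move together. Otherwise, only the first point moves before time $2s'$, and this preserves the constraint. After that time the two points move together. If $s\le0$, then at time $2s'$ the first point has coordinate at most $-(1-s')_+\delta-2s'\le-\delta$, so the constraint holds from then on. If $s>0$, then $s'-s\ge1$, so from time $2s'$ on the two coordinates differ by at least $3$. This satisfies the constraint in all three cases.

At time $3C$ all points lie in the ends, and the flow preserves the subspace of such configurations. This proves the first claim. The second follows because the configuration space of a half-strip is homotopy equivalent to that of a strip.
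\end{proof}

\begin{exam}\label{words}
A word with at most one wheel can be represented inside a long enough sheet by a point or a circle of configurations. Place its letters at $s=1,4,7,\dots$, starting with the outermost. A single disk sits at $(s,0)$. A wheel is a pair of antipodal points that run once around the boundary of $[s,s+1]\times[0,1]$. The flow of Lemma \ref{collar} preserves the order of the letters and the winding number of the wheel, so this family represents the word, once the circle is suitably oriented.
\end{exam}

We now describe the operation that attaches cells to $\C(\bullet,K)$. Write $C\Sigma=\Sigma\times[0,1]/\Sigma\times\{1\}$ for the cone on $\Sigma$, and call the part with $t>0$ the open cone.

\begin{defn}
Let $K$ be a core, and let $L\subseteq K$ be a closed semialgebraic subset containing the mouths. Let $\Sigma$ be a nonempty compact semialgebraic set, and let $\varphi=(\varphi_i)\colon\Sigma\to K^I$ be a continuous semialgebraic map. Assume that for each $\sigma\in\Sigma$ the points $\varphi_i(\sigma)$ are compatible with each other and with every point of $L$.

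Form $K^+$ by gluing to $K$ one copy of $C\Sigma$ along each map $\varphi_i$. Keep the compatible pairs of $K$. Declare a point of one of the open cones to be compatible with the points of $L$, with the corresponding point of each of the other open cones, and with nothing else. We say that $K^+$ is obtained by attaching a \emph{pocket} along $\varphi$ \emph{relative to} $L$.
\end{defn}

\begin{lem}\label{pocket}
The space $K^+$ is a core. The space $\C(J,K^+)$ is obtained from $\C(J,K)$ by attaching a copy of
\[
C\Sigma\times\C(J\setminus T,L)\quad\text{along}\quad\Sigma\times\C(J\setminus T,L)
\]
for each nonempty $T\subseteq J$ and each injection $\alpha\colon T\to I$. The attaching map places the ball $l\in T$ at $\big(0,\varphi_{\alpha(l)}(\sigma)\big)$.
\end{lem}

\begin{proof}
Extend each function $h$ on $K$ to the $i^{\text{th}}$ cone by $h(\sigma,t)=(1-t)h(\varphi_i(\sigma))$. This extends $g$ to a nonnegative function $\tilde g$ on $K^+\times K^+$ that vanishes on all the new compatible pairs. View $\Sigma$ as a subset of a Euclidean space. Let $\kappa(\sigma,t)=\big(t,t(1-t)\sigma\big)$ on each cone and $\kappa=0$ on $K$; this function is injective and nonzero on each open cone. Let $t_i$ be the coordinate $t$ on the $i^{\text{th}}$ cone and $0$ elsewhere. Together with the extended coordinates of $K$, the functions $t_i$ and $\kappa$ embed $K^+$ as a semialgebraic set. Let $\ell$ be the distance to $L$. Then
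\[
\tilde g(p,p')+|\kappa(p)-\kappa(p')|^2\ell(p)\ell(p')+\sum_{i\in I}t_i(p)t_i(p')
\]
has the form required of a core, and it vanishes exactly on the compatible pairs.

Suppose that the set $T$ of balls lying in open cones is nonempty. These balls lie in distinct cones, at the same point of $C\Sigma$. All other balls lie in $X_L$, and they are subject to no constraint involving $T$. This gives the stated decomposition as a set. The resulting surjection from the disjoint union of the pieces is proper, so it is a quotient map.
\end{proof}

If several pockets are attached to the same core $K$, then points of different pockets are incompatible, and the cells of Lemma \ref{pocket} are attached independently.

\section{Realizing bimodules in $H_*\big(\Conf(n,X)\big)$}\label{sec:realize}

We now use one pocket for each state and one for each relation. A further set of pockets, attached first, allows us to represent the relations by spheres. We write $[U]$ for the class of $U\otimes\Q$ in the representation ring of $S_n$.

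\begin{thm}\label{realize}
Let $B$ be the bimodule given by an admissible presentation. There is a container $X$ with two strip ends such that, for all $k$ and $n$, the group $B_{k-2}(n)$ embeds in $H_k\big(\Conf(n,X);\Z\big)$ and
\[
\big[H_k\big(\Conf(n,X)\big)\big]=[B_{k-2}(n)]+[B_{k-3}(n)]+\Delta_k(n),
\]
where $\Delta_k(n)$ depends only on the shape of the presentation.
\end{thm}

\begin{proof}
We first enlarge the presentation. For each state $e$ and each nonempty proper subset $T$ of its labels, add a new state $e|_T$, called a \emph{face}, and the relation $e|_T=0$. Let $F^+$ be the free bimodule on the states and faces. Then $B$ is the quotient of $F^+$ by all of the relations. We construct cores $K_0\subset K_1\subset K_2\subset K_3$, and we write $Y=Y_-\cup Y_+$.

\emph{The collar.} Let $K_0$ be a collar of length $C$, and let $L\subset K_0$ be the collar of length $C'<C$. Choose $C'$ so that all words occurring in the relations can be represented in the region $1\le s\le C'$, as in Example \ref{words}. Choose $C$ so that, for each original state $e$, there is a family $\beta_e$ of pairwise compatible points with $s\ge C'+1$, one for each label of $e$. For a face, use the corresponding part of $\beta_e$.

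Let $\mu=u\,e\,v$ be a monomial with label set $I$. Represent $u$ in the sheet of $Y_-$, represent $v$ in the sheet of $Y_+$, and put the labels of $e$ at $\beta_e$. This gives a map $\varphi_\mu\colon\Sigma_\mu\to K_0^I$, where $\Sigma_\mu$ is a point or a circle. Its values consist of points that are compatible with each other and with $Y$.

\emph{The auxiliary pockets.} For each relation $\rho$, let $\Sigma_\rho$ be the disjoint union of the $\Sigma_\mu$ over the monomials listed in $\rho$. Attach a pocket along the map $\Sigma_\rho\to K_0^I$ given by the $\varphi_\mu$, relative to $Y$. Also attach, relative to $Y$, a pocket for one ball along a pair of points with $s=1$, one in each sheet. The result is a connected core $K_1$, and it depends only on the shape of the presentation.

\emph{The states.} For each original state $e$, attach a pocket to $K_1$ along the constant map from $S^1$ with value $\beta_e$, relative to $L$. This gives $K_2$. The pocket consists of one $2$-sphere for each label of $e$, and the balls in it move around these spheres in unison. Any nonempty subset of the spheres can be occupied, which accounts for the faces. By Lemmas \ref{collar} and \ref{pocket},
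\begin{equation}\label{states}
H_k\big(\C(\bullet,K_2),\C(\bullet,K_1)\big)\cong F^+_{k-2}
\end{equation}
as bimodules.

\emph{The relations.} Let $\rho=\sum c_\mu\mu$ be a relation with label set $I$. Form
\[
\Gamma_\rho:=C\Sigma_\rho\cup_{\Sigma_\rho}(S^2\times\Sigma_\rho),
\]
where the base of the cone is glued to $\{*\}\times\Sigma_\rho$. We map $\Gamma_\rho$ to $K_2^I$. On the cone we use the auxiliary pocket of $\rho$. On $S^2\times\Sigma_\mu$ the balls of the state of $\mu$ move around their spheres, while the other balls follow $\varphi_\mu$ inside $L$. All values of this map consist of points that are compatible with each other and with $Y$. Under \eqref{states}, the cycle $S^2\times\Sigma_\mu$ represents $\mu$.

Collapsing the cone shows that $\Gamma_\rho$ is homotopy equivalent to the double suspension of $\Sigma_\rho\sqcup\{*\}$. This is a wedge of $2$-spheres and $3$-spheres. Hence $\sum c_\mu[S^2\times\Sigma_\mu]$ is represented by a map $S^j\to\Gamma_\rho$, where $j=2$ if $\rho$ has no wheel and $j=3$ otherwise. By simplicial approximation we may take this map to be semialgebraic. Let $\varphi_\rho\colon S^j\to K_2^I$ be the composite. We obtain $K_3$ by attaching a pocket along each $\varphi_\rho$, relative to $Y$.

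By Lemma \ref{pocket},
\[
G:=H_*\big(\C(\bullet,K_3),\C(\bullet,K_2)\big)
\]
is a free bimodule. It has one generator, of degree $j+1$, for each relation $\rho$ and each nonempty subset $I'$ of the labels of $\rho$. In particular $G$ depends only on the shape. The boundary map $G_k\to F^+_{k-3}$ is a map of bimodules up to sign. It sends the generator $(\rho,I')$ to the class obtained from $\rho$ by forgetting the balls outside $I'$.

We determine the image of this map. Consider the effect of forgetting the ball $l$ on the cycle that represents a monomial. If $l$ is a single disk, then $z_l$ is deleted. If $l$ lies in the wheel, then the class becomes $0$, because the other ball of the wheel traverses a contractible loop. If $l$ belongs to the state, then the state is replaced by a face, or the class becomes $0$ if no ball of the state remains. So forgetting $l$ preserves the span of the monomials whose state is a face, and it agrees with $\partial_l$ modulo that span.

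Since the original relations are admissible, every generator $(\rho,I')$ with $I'\ne I$ maps into the sub-bimodule generated by the faces. The generators $(\rho,I)$ map to the relations themselves, and these include the faces. The cokernel of the boundary map is therefore $B$. The long exact sequence of the triple now gives an exact sequence
\begin{equation}\label{triple}
0\to B_{k-2}\to H_k\big(\C(\bullet,K_3),\C(\bullet,K_1)\big)\to G_k\to F^+_{k-3}\to B_{k-3}\to0.
\end{equation}

\emph{A retraction.} Collapsing each sphere of a state to its point of $\beta_e$ gives a retraction $K_2\to K_1$ that preserves compatibility. After this collapse, $\varphi_\rho$ factors through the contractible space $C\Sigma_\rho$. It therefore extends over the cone on $S^j$, as a family of points of $K_1$ that are compatible with each other and with $Y$. Using the $i^{\text{th}}$ coordinate of this extension on the $i^{\text{th}}$ cone of the pocket, we obtain a retraction $K_3\to K_1$ that preserves compatibility. It induces an equivariant retraction $\C(n,K_3)\to\C(n,K_1)$. Hence
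\[
H_k\big(\C(n,K_3)\big)\cong H_k\big(\C(n,K_1)\big)\oplus H_k\big(\C(n,K_3),\C(n,K_1)\big).
\]

Let $X$ be the container that Lemma \ref{embed} associates to $K_3$. By \eqref{triple}, the theorem holds with
\[
\Delta_k(n)=\big[H_k\big(\C(n,K_1)\big)\big]+[G_k(n)]-[F^+_{k-3}(n)].
\]
All of these groups are finitely generated. For the first one, Lemma \ref{embed} identifies $\C(n,K_1)$ up to homotopy with a semialgebraic set.
\end{proof}

\section{Decomposing $H_{r+3}\big(\Conf(n,X)\big)$}\label{sec:decompose}

We can now prove the main theorem and deduce its consequences.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $d\ge\deg P$. Let $X$ and $X'$ be the containers that Theorem \ref{realize} associates to the presentations of $B(P)$ and $B(1)$ in Definition \ref{BP}. These presentations have the same shape, so the terms $\Delta_k(n)$ agree. Taking $k=r+3$ and applying Proposition \ref{evaluate}, we get
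\begin{align*}
\big[H_k\big(\Conf(n,X)\big)\big]-\big[H_k\big(\Conf(n,X')\big)\big]
&=\sum_{j=r}^{r+1}\big([B(P)_j(n)]-[B(1)_j(n)]\big)\\
&=\sum_{P(a)=0}[V_a(n)].
\end{align*}
This proves (1). Part (2) follows from Proposition \ref{evaluate} and the embedding of $B(P)_{r+1}(n)$ in $H_{r+3}\big(\Conf(n,X);\Z\big)$.
\end{proof}

Taking dimensions, and then dimensions of invariants, gives the following formulas.

\begin{cor}\label{series}
Let $X$ and $X'$ be as in Theorem \ref{main}. Let $D(n)$ be the difference between the Betti numbers of $\Conf(n,X)$ and $\Conf(n,X')$ in degree $r+3$, and let $D^u(n)$ be the corresponding difference for the unordered spaces. Then
\[
\sum_nD(n)\frac{t^n}{n!}=\frac{t^{2r+3}e^{2t}}{2^{r+1}}\sum_{P(a)=0}\frac{t^{|a|}}{a_1!\cdots a_r!},\qquad
\sum_nD^u(n)\,t^n=\frac{t^{2r+3}}{(1-t)^2}\sum_{P(a)=0}t^{|a|}.
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{maincor}]
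For (1), take $r=1$ and $P=a_1$. In a finitely generated FI$_d$-module over $\Z$, the torsion elements form a submodule. By Noetherianity this submodule is finitely generated, so it has bounded exponent.

For (2), take $r=2$ and $P=a_2-a_1^2$. A sequence satisfies a linear recurrence with polynomial coefficients if and only if its ordinary generating function is D-finite, or equivalently its exponential generating function is. Sums and products of D-finite series are D-finite \cite[Section 6.4]{Sta}. If the Betti numbers for both $X$ and $X'$ satisfied such recurrences, then by Corollary \ref{series} the series
\[
\sum_{j\ge0}\frac{t^{j+j^2}}{j!\,(j^2)!}
\]
would be D-finite. This is impossible, because a sequence that satisfies such a recurrence and has arbitrarily long runs of zeros is eventually zero. So one of $X$ and $X'$ has the required property. The unordered case is the same, using $\sum_jt^{j+j^2}$.

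For (3), recall Matiyasevich's theorem that no algorithm decides whether an integer polynomial in nine variables has a zero in $\N^9$; see \cite{Jon}. For $r=9$, the $12^{\text{th}}$ Betti numbers for $X$ and $X'$ agree for all $n$ exactly when $P$ has no such zero. It remains to note that $X$ and $X'$ can be computed from $P$. The maps $S^j\to\Gamma_\rho$ can be found by enumerating simplicial maps from subdivisions of $S^j$. The partition of unity and the number $\varepsilon$ in Lemma \ref{embed} are subject to decidable semialgebraic conditions. Every other step is explicit.
\end{proof}

\section{A strip with a bulge}\label{sec:planar}

In this section we prove Theorem \ref{planar}, using rational coefficients throughout. We find an infinite family of second syzygies in degree $2$, and a spectral sequence converts them into generators in degree $3$. Mayer--Vietoris covers by the outermost particles are also used, for hard squares, in \cite{GKW}.

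Let $X$ be as in the theorem, and set
\[
A:=\bigoplus_nH_*\big(\UConf(n,2)\big),\qquad M:=\bigoplus_nH_*\big(\UConf(n,X)\big).
\]
These are the symmetric group coinvariants of the homology of the ordered spaces, and $M$ is an $A$-bimodule. By Proposition \ref{free}(1), $A$ contains the free associative algebra $\Q\langle z,w\rangle$. The part of this free algebra with $n$ disks and degree $k$ has dimension $\binom{n-k}{k}$. That is also the dimension of $H_k\big(\UConf(n,2)\big)$ by \cite[Corollary 1.3]{Waw1}. Hence $A=\Q\langle z,w\rangle$.

\begin{lem}\label{spectral}
There is a spectral sequence, graded by the number $n$ of disks, with
\[
E^2_{p,j}=\Tor^{A\otimes A^{\mathrm{op}}}_p(\Q,M)_j\qquad\text{and}\qquad d^i\colon E^i_{p,j}\to E^i_{p-i,j+i-1},
\]
that converges to $0$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Choose $c\ge1$ so that $X$ agrees with the strip for $|x|\ge c$. For a disk with horizontal coordinate $x$, put $\eta=|x|-c$. For each nonempty $S\subseteq I$, let $U_S\subseteq\Conf(I,X)$ be the open set on which $\eta_i>0$ and $\eta_i>\eta_l$ for all $i\in S$ and $l\notin S$. Only boundedly many disks fit in the region $|x|\le c$, so the sets $U_S$ cover $\Conf(I,X)$ when $|I|$ is large.

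An intersection of these sets is empty unless its indices form a chain $S_1\subsetneq\cdots\subsetneq S_p$. Put $S_0=\emptyset$, and let $T$ be the disjoint union of two strips, each with horizontal coordinate $\eta$. We claim that separating the blocks gives a homotopy equivalence
\[
U_{S_1}\cap\cdots\cap U_{S_p}\to\prod_{i=1}^p\Conf(S_i\setminus S_{i-1},T)\times\Conf(I\setminus S_p,X).
\]
There is a positive gap in $\eta$ between consecutive blocks. There is also a positive gap between the innermost block and the maximum of $0$ and the $\eta_l$ with $l\notin S_p$. A homotopy inverse places the blocks so that all these gaps equal $1$. To see this, move each gap linearly to $1$. Two disks on opposite sides of $X$, one of which lies in a block, stay at distance at least $c$. For two disks on the same side, either some gap between them is at least $1$ throughout, or all the gaps between them increase. So the disks never overlap, and the claim follows.

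The twisted algebra $H_*\big(\Conf(\bullet,T)\big)$ is $\cH\otimes\cH^{\mathrm{op}}$. Omitting a set from a chain corresponds to multiplying two adjacent factors. Thus the first page of the augmented Mayer--Vietoris spectral sequence of the cover is the normalized bar complex of $\cH\otimes\cH^{\mathrm{op}}$ with coefficients in $H_*\big(\Conf(\bullet,X)\big)$. The spectral sequence is equivariant, and it converges to $0$ when the $U_S$ cover. Taking coinvariants, which is exact over $\Q$, gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Let $V$ be the span of $z$ and $w$. Since $A$ is the free algebra on $V$, the page $E^2$ is the homology of the complex
\[
V\otimes M\otimes V\to(M\otimes V)\oplus(V\otimes M)\to M,
\]
whose maps are given, up to sign, by the left and right actions. In particular $E^2_{p,j}=0$ for $p>2$. The group $E^2_{2,*}$ consists of the elements of $V\otimes M\otimes V$ that are killed both by multiplying the first two factors and by multiplying the last two.

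The inclusion of the strip in $X$ gives a map of bimodules $A\to M$. It kills $zw-wz$: while a wheel turns about the point $(0,\frac12)$, a third disk can travel from $(-2,0)$ up to $(-2,2)$, across to $(2,2)$, and down to $(2,0)$. So this map factors through the commutative polynomial ring $\Q[z,w]$. For $n\ge6$, consider
\[
\zeta_n=w\otimes z^{n-4}\otimes w-w\otimes z^{n-5}w\otimes z-z\otimes z^{n-5}w\otimes w+z\otimes z^{n-6}w^2\otimes z\in V\otimes M\otimes V.
\]
This element involves $n$ disks and has degree $2$. Both multiplications kill it. It is nonzero because $z^{n-4}$ is the class of a point in $H_0\big(\UConf(n-4,X)\big)$. Thus $E^2_{2,2}\ne0$ for every $n\ge6$.

No differential hits $E^2_{2,2}$, and the only one that can leave it is $d^2\colon E^2_{2,2}\to E^2_{0,3}$. By Lemma \ref{spectral} this map is injective for large $n$, so $E^2_{0,3}\ne0$ for large $n$. Finally, $E^2_{0,3}$ is the space of coinvariants of the quotient of $H_3\big(\Conf(n,X)\big)$ by the classes obtained by placing a class of the strip in one of the ends. That quotient is therefore nonzero.
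\end{proof}

Both theorems come from one phenomenon. Arbitrarily many disks can be trapped between a wheel in one end and a wheel in the other, and the bounded part of the container can act on them as they shuttle through it. In the plane this is enough to prevent finite generation over the ends. With enough dimensions to design the bounded part freely, it is enough to evaluate any polynomial. We do not know whether the conclusions of Corollary \ref{maincor} can be reached by containers in $\R^2$ or $\R^3$.

\end{document}
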